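\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tww}{\operatorname{tww}}
\newcommand{\otww}{\operatorname{otww}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\bits}{\{0,1\}}

\title{Twin-Width is Single-Exponential in the Oriented Twin-Width,\\
and Almost So in the Mixed Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The twin-width of a graph is bounded in terms of two parameters which are often
easier to estimate: the oriented twin-width, and the mixed number, which measures
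the mixed minors of the adjacency matrix. Both known bounds are
double-exponential, and Bonnet and D\'epr\'es asked whether they can be made
single-exponential. We settle both parts of this question. Graphs of oriented
twin-width $d$ have twin-width $O(d^3 2^d)$, and the base $2$ is optimal. The
largest twin-width of a graph of mixed number at most $t$ is $2^{\Theta(t\log t)}$.
Hence the second exponential can be removed here too, but no bound of the form
$2^{O(t)}$ holds, not even in terms of the grid number. Both upper bounds are
achieved by one greedy polynomial-time algorithm, which needs only a suitable
ordering of the vertices.
\end{abstract}

\section{Introduction}

Twin-width was defined by Bonnet, Kim, Thomass\'e and Watrigant~\cite{tww1},
following the work of Guillemot and Marx~\cite{GM} on permutations. It is bounded
on many sparse and dense graph classes, and first-order model checking is
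fixed-parameter tractable on each such class once a witness of small twin-width
is given.

Precise definitions are in Section~\ref{sec:prelim}. In short, we start with the
partition of the vertex set into singletons and merge two parts at a time until
one part is left. Two parts are joined by a \emph{red edge} if there is both an
edge and a non-edge between them, and the aim is to keep all red degrees small.
A red edge can be blamed on a part whose vertices disagree about some vertex of
the other part. If each part counts only the red edges it is blamed for, we get
the \emph{oriented twin-width} of Bonnet, Kim, Reinald and
Thomass\'e~\cite{tww6}.

The main general tool for bounding twin-width is the grid theorem
of~\cite{tww1}. Suppose that the vertices are ordered so that the adjacency
matrix cannot be cut into $t\times t$ zones, each with two different rows and two
different columns. Such a matrix is called \emph{$t$-mixed-free}, and the theorem
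bounds the twin-width by $2^{2^{O(t)}}$. It was deduced in~\cite{tww6} that
oriented twin-width $d$ implies twin-width at most $2^{2^{O(d)}}$.

Bonnet and D\'epr\'es~\cite{BD} proved that one exponential is necessary in both
statements. They left open whether the two upper bounds can be made
single-exponential. To our knowledge, neither bound has been improved since, and
better estimates have come from avoiding the grid theorem. For instance, Kozma,
Lee and Opler~\cite{KLO} work with mixed-free matrices directly in their
algorithms for matrix multiplication. For posets, Balab\'an and
Hlin\v en\'y~\cite{BH} replaced a double-exponential bound by a linear one. They
contract only consecutive elements of a chain, show by a direct count that the
total cost (the \emph{red potential}) of all such contractions is linear in the
current number of elements, and always perform the cheapest one.

We apply this approach to general graphs and answer the question of Bonnet and
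D\'epr\'es. For oriented twin-width $d$, a direct count of a suitable potential
gives twin-width at most $(d+2)^3 2^{d+9}$ (Theorem~\ref{thm:oriented}). This
matches the lower bound of~\cite{BD} up to a factor $2^{o(d)}$. For graphs with
a $t$-mixed-free adjacency matrix we obtain the bound $2^{O(t\log t)}$
(Theorem~\ref{thm:upper}), and we prove that the logarithm in the exponent is
necessary (Theorem~\ref{thm:lower}). Our examples even exclude a $t$-grid minor.
Thus the exponential lower bound in terms of the grid number, described as
essentially tight in~\cite{BD}, also falls short by a logarithmic factor in the
exponent.

Several ingredients come from earlier work. Greedy merging of consecutive
intervals appears already in \cite{GM,tww1}, and our passage from intervals to a
contraction sequence follows~\cite{tww1}. Lemma~\ref{lem:nuoriented} is an argument
of Bonnet, Foucaud, Lehtil\"a and Parreau~\cite{BFLP}, which turns out to need only
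out-degrees. One component of our lower bound adapts the random dyadic
construction of Fox~\cite{Fox}. The main new steps are the count of the potential
in Lemma~\ref{lem:potoriented}, and the upper and lower estimates for the number
of distinct rows of a mixed-free matrix in Section~\ref{sec:mixed}.

\section{Preliminaries and formal definitions}\label{sec:prelim}

Graphs are finite and simple, matrices have entries in $\bits$, and logarithms
are binary. We write $[n]=\{1,\dots,n\}$. For disjoint vertex sets $X,Y$, we
write $X\to Y$ if some vertex of $Y$ has both a neighbour and a non-neighbour
in~$X$. The sets are joined by a \emph{red edge} if $X\to Y$ or $Y\to X$.
Otherwise, either all or none of the possible edges between them are present.

\begin{definition}[twin-width and oriented twin-width]
A \emph{contraction sequence} of a graph $G$ is a sequence of partitions of
$V(G)$ which starts with the partition into singletons, ends with a single part,
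and merges two parts at each step. The \emph{twin-width} $\tww(G)$ is the least
$d$ for which there is a contraction sequence such that, in each of its
partitions, every part has red edges to at most $d$ other parts. The
\emph{oriented twin-width} $\otww(G)$ is defined in the same way, except that a
part $X$ counts only the parts $Y$ with $X\to Y$.
\end{definition}

Some authors also count red loops, which changes these values by at most one.

Rows and columns of matrices are linearly ordered. A \emph{division} of an
ordered set is a partition into nonempty intervals. A row interval $I$ and a
column interval $J$ determine a submatrix, the \emph{zone} $I\times J$. A matrix
is \emph{mixed} if it has two different rows and two different columns.

\begin{definition}[mixed minors and grid minors]
A \emph{$t$-mixed minor} of a matrix consists of divisions of its rows and of its
columns, each into $t$ intervals, such that all $t^2$ zones are mixed. In a
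\emph{$t$-grid minor} we require instead that every zone contains an entry~$1$.
A matrix without such a minor is \emph{$t$-mixed-free} or \emph{$t$-grid-free},
respectively. The \emph{mixed number} (\emph{grid number}) of a graph is the
least $t$ such that its adjacency matrix is $(t+1)$-mixed-free
($(t+1)$-grid-free) under some ordering of the vertices.
\end{definition}

A $t$-grid-free matrix is $t$-mixed-free. A zone stays mixed, or nonzero, when
it is enlarged. Hence both properties pass to submatrices, and the intervals of
a minor only need to be disjoint; they need not cover all rows and columns. We
use the Marcus--Tardos theorem with the constant obtained by Fox.

\begin{theorem}[\cite{MT,Fox}; see also \cite{CK}]\label{thm:MT}
There is an absolute integer constant $\gamma$ such that every $k$-grid-free
$m\times m$ matrix has at most $2^{\gamma k}m$ entries~$1$.
\end{theorem}

For a matrix $M$, let $\nu_M(m)$ be the largest number of distinct rows in a
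submatrix of $M$ with at most $m$ columns.

Words of equal length are ordered lexicographically, and every word is a prefix
of itself. A \emph{word tree} is a nonempty finite set of binary words, its
\emph{nodes}, which is closed under taking prefixes. There are at most $4^q$ word
trees with at most $q$ nodes, since a tree is determined by listing, in
breadth-first order, which children of each node are present. Over an alphabet
of four letters the corresponding bound is~$16^q$.

\subsection{Simple lower bounds}

Bonnet and D\'epr\'es~\cite{BD} constructed, for every small $\varepsilon>0$ and
every integer $t>1/\varepsilon$, a graph of twin-width greater than
$2^{(1-\varepsilon)t}$ which becomes a tree after deleting $t$ vertices. Trees
have twin-width at most~$2$~\cite{tww1}, and contracting the tree first shows that
this graph has oriented twin-width at most $t+2$. This gives the following.

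\begin{proposition}[\cite{BD}]\label{pro:BD}
There are graphs of oriented twin-width at most $d$ and twin-width at least
$2^{(1-o(1))d}$.
\end{proposition}

Their idea is that a few additional vertices, which distinguish many others,
make contractions expensive. We use it with a planar grid in place of the tree.

\begin{proposition}\label{pro:rows}
Let $k\ge8$ and $r\ge3$, and let $A$ be a $k$-grid-free matrix with $m$ columns
and at least $r^2$ distinct rows. Then there is a graph with a $2k$-grid-free
adjacency matrix and with twin-width at least $\sqrt{r/(2m)}-4$.
\end{proposition}

\begin{proof}
Keep exactly $r^2$ distinct rows of $A$. Let $G$ be the bipartite graph defined
by $A$ between the set $R$ of rows and the set $C$ of columns, together with an
$r\times r$ planar grid on $R$. We place the grid so that the order of $R$ lists
it line by line.

Put $R$ before $C$. The adjacency matrix then has four quadrants: $A$, its
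transpose, a zero matrix, and the matrix of the planar grid. In the last one the
entries $1$ lie on four diagonals. These meet at most $4(2k-1)<k^2$ zones of any
$k\times k$ division, so all four quadrants are $k$-grid-free. Among $2k$
disjoint intervals of vertices, $k$ lie in $R$ or $k$ lie in~$C$. Hence the whole
matrix is $2k$-grid-free.

Take a contraction sequence with red degrees at most $D=\tww(G)$. Call a part
\emph{big} if it has at least two vertices of~$R$. Some vertex of $C$
distinguishes these two, so a big part either meets $C$ or has a red edge to a
part meeting~$C$. Thus there are never more than $m(D+1)$ big parts.

The set $Y$ of vertices of $R$ in big parts grows by at most two per step, so at
some step $r^2/4\le|Y|\le r^2/2$. We claim that at least $r/2$ vertices of
$R\setminus Y$ then have a neighbour in~$Y$. Up to symmetry, $Y$ meets at least
$r/2$ horizontal lines of the grid. If it contains none of them entirely, the
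claim follows. Otherwise $Y$ meets all vertical lines and contains at most $r/2$
of them, and the claim follows again.

The vertices of $R\setminus Y$ lie in distinct parts. A big part $X$ has at most
$D+4$ neighbours among them: at most $D$ in parts joined to $X$ by a red edge, and
at most four which are adjacent to all of~$X$. Therefore
$r/2\le m(D+1)(D+4)$.
\end{proof}

\section{Upper bound for oriented twin-width $d$}\label{sec:oriented}

Our first result shows that Proposition~\ref{pro:BD} has the right exponent.

\begin{theorem}\label{thm:oriented}
A graph of oriented twin-width $d$ has twin-width at most $(d+2)^3 2^{d+9}$.
A contraction sequence within this bound can be computed in polynomial time from
a sequence witnessing the oriented twin-width.
\end{theorem}

We order the vertices and repeatedly merge two consecutive intervals, chosen by
a potential. The parts of the actual contraction sequence are obtained by
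splitting each interval into a bounded number of classes. We formulate this
procedure for an arbitrary ordering, since it is used again in
Section~\ref{sec:mixed}.

\subsection{Structure of breaks}

The following notion is a variant of the corners and mixed cuts of~\cite{tww1}.

\begin{definition}[breaks]
Let $I$ be a row interval of a matrix with columns $1,\dots,m$. An index $j<m$ is
a \emph{break} of $I$ if the zone $I\times\{j,j+1\}$ is mixed. The set of breaks
of $I$ is denoted by $C(I)$.
\end{definition}

A single row has no breaks, and $I\subseteq I'$ implies $C(I)\subseteq C(I')$.

\begin{lemma}\label{lem:breaks}
Let $I$ be a row interval and $J$ a column interval.
\begin{enumerate}[a)]
\item If $J\setminus\{\max J\}$ contains no break of $I$, and some column of
$I\times J$ is non-constant, then all columns of $I\times J$ are equal.
\item The zone $I\times J$ is mixed if and only if $J\setminus\{\max J\}$ contains
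a break of~$I$.
\item The interval $I$ contains at most $2^{|C(I)|+1}$ distinct rows.
\end{enumerate}
\end{lemma}

\begin{proof}
a) If one of two consecutive columns is non-constant on $I$, then their zone has
two different rows. Unless this zone is mixed, the two columns are equal on~$I$.
The equality thus spreads over all of~$J$.

b) A mixed zone has a non-constant column and two different columns, so a)
yields a break. The converse is immediate.

c) Cut the columns after each break. By a), in each of the $|C(I)|+1$ resulting
zones all rows are equal or all columns are equal. Each zone therefore has at
most two distinct rows.
\end{proof}

\subsection{Minimizing the potential}

Let $G$ be a graph on the vertex set $[n]$, and let $M$ be its adjacency matrix.

\begin{definition}[potential]
Let $\cD$ be a division of $[n]$. The \emph{potential of an interval} $I\in\cD$
is the number of intervals of $\cD$ which meet $C(I)$. The \emph{potential of
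$\cD$} is the sum of the potentials of its intervals.
\end{definition}

\begin{lemma}\label{lem:greedy}
Let $c$ be a positive integer such that every division $\cD$ of $[n]$ has
potential at most $c|\cD|$. Then
\[
\tww(G)\le(4c+2)\cdot\nu_M(4c+1),
\]
and a contraction sequence within this bound can be computed from $M$ in
polynomial time.
\end{lemma}

\begin{proof}
Put $p=4c$ and $\nu=\nu_M(p+1)$. Start with the division into singletons. At each
step, merge the two consecutive intervals whose union gets the least potential.
We claim that no interval ever has potential greater than~$p$.

A merge does not increase the potential of any other interval, so it suffices to
find one cheap merge. Let the current division $\cD$ have $m\ge2$ intervals. Merge
$\lfloor m/2\rfloor$ disjoint consecutive pairs simultaneously. In the resulting
division, one of the merged intervals $I$ has potential at most
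$c\lceil m/2\rceil/\lfloor m/2\rfloor\le2c$. Then $C(I)$ meets at most $4c$
intervals of $\cD$, which proves the claim.

For a division $\cD$ in this sequence and $I\in\cD$, let $Z_\cD(I)$ be the union
of $I$ and of all $J\in\cD$ such that $I\times J$ is mixed. By
Lemma~\ref{lem:breaks}\,b), it consists of at most $p+1$ intervals of~$\cD$. Split
$I$ into \emph{classes}, putting two vertices together if their rows agree
outside $Z_\cD(I)$. Let $\cP(\cD)$ be the partition of $[n]$ into all these
classes.

We show that $I$ has at most $\nu$ classes. Give each column $j\notin Z_\cD(I)$ a
label from $\{0,\dots,p\}$, namely the number of intervals of $\cD$ which meet
$C(I)$ and lie entirely before~$j$. Suppose that two such columns $j<j'$ have the
same label and that there is a break $b$ of $I$ with $j\le b<j'$. The interval
$J\in\cD$ containing $b$ does not lie entirely before $j$, and hence not entirely
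before~$j'$. So $b,j'\in J$ and the zone $I\times J$ is mixed, contrary to
$j'\notin Z_\cD(I)$. By Lemma~\ref{lem:breaks}\,a), columns which have the same
label and are non-constant on $I$ are therefore equal on~$I$. The classes of $I$
are thus determined by at most $p+1$ columns, as required.

Let $\cD'$ be the division following $\cD$. If $I\in\cD$ is contained in
$I'\in\cD'$, then $Z_\cD(I)\subseteq Z_{\cD'}(I')$. Hence $\cP(\cD)$ refines
$\cP(\cD')$, and we pass from the former to the latter by merging parts in any
order. The first division gives the partition into singletons and the last one
gives a single class, so we obtain a contraction sequence.

Consider parts $X,Y$ of a partition between $\cP(\cD)$ and $\cP(\cD')$, lying in
intervals $I',J'\in\cD'$, respectively. Suppose that
$J'\not\subseteq Z_{\cD'}(I')$. As $M$ is symmetric, also
$I'\not\subseteq Z_{\cD'}(J')$. The rows of $X$ then agree on $Y$ and the rows of
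$Y$ agree on $X$, so there is no red edge between $X$ and~$Y$. Thus all red
neighbours of $X$ lie in $Z_{\cD'}(I')$. This set consists of at most $p+2$
intervals of $\cD$, and so contains at most $(p+2)\nu$ parts.

All steps take polynomial time, and none of them needs the value of $c$ or $\nu$.
\end{proof}

The proof in~\cite{tww1} loses one exponential by taking $c$ from
Theorem~\ref{thm:MT}, and another by using $\nu_M(m)\le2^m$. For oriented
twin-width, the first loss can be avoided by counting the potential directly, as
was done for posets in~\cite{BH}.

Fix a contraction sequence witnessing $\otww(G)=d$. Order the vertices as the
leaves of the binary tree of its merges, so that all its parts are intervals.

\begin{lemma}\label{lem:potoriented}
In this ordering, every division $\cD$ has potential at most $(4d+5)|\cD|$.
\end{lemma}

\begin{proof}
Call a pair $\{j,j+1\}\subseteq[n]$ a \emph{gap}, and assign it to the interval
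of $\cD$ containing~$j$. Each step of the fixed sequence \emph{closes} exactly one
gap, by putting its two vertices into one part. For $I\in\cD$, let $I^+$ be the
union of the gaps assigned to~$I$. We may ignore the interval $\{n\}$, if present,
since it neither has a break nor contains one. The \emph{time} of $I$ is the step
at which its last gap is closed. Distinct intervals have distinct times.

Call distinct $I,J\in\cD$ \emph{linked} if $I^+\times J^+$ is mixed. This relation
is symmetric, and it holds whenever $J\ne I$ meets $C(I)$. We claim that each $J$
is linked to at most $2(d+1)$ intervals of later time.

Consider the partition just after the time of $J$, and let $Y$ be its part
containing~$J^+$. If $I$ is linked to $J$, then the row of some $v\in I^+$ is
non-constant on~$J^+$. The part $Z$ containing $v$ satisfies $Z=Y$ or $Y\to Z$,
which leaves at most $d+1$ choices for~$Z$. If $I$ has a later time than $J$, then
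$I^+\not\subseteq Z$. Hence one of the at most two gaps at the boundary of $Z$ is
assigned to~$I$. This proves the claim.

There are thus at most $2(d+1)|\cD|$ linked pairs, each contributing at most $2$
to the potential. The pairs with $I=J$ contribute at most $|\cD|$ in total.
\end{proof}

The next lemma is proved for twin-width in~\cite{BFLP}. We repeat the argument
to show that it applies to oriented twin-width.

\begin{lemma}\label{lem:nuoriented}
For all $m\ge1$ we have $\nu_M(m)\le(d+2)2^{d+1}m$.
\end{lemma}

\begin{proof}
We bound the number of distinct rows on a column set $S$ by induction on $|S|$.
The case $|S|\le1$ is trivial. Otherwise, let $\cP$ be the last partition of the
fixed sequence in which the vertices of $S$ lie in distinct parts. The next step
creates a part $Y$ containing two vertices $x,y\in S$.

Adding the column $x$ to $S\setminus\{x\}$ increases the count by the number of
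rows on $S\setminus\{x\}$ which extend to $x$ in both ways. For each of them, one
extension has different entries at $x$ and~$y$. A vertex with such a row lies in
$Y$ or in a part $Z$ with $Y\to Z$, hence in one of at most $d+2$ parts of~$\cP$.
On any part of $\cP$, at most $d+1$ columns of $S$ are non-constant. So the
increase is at most $(d+2)2^{d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oriented}]
By Lemma~\ref{lem:potoriented}, we may apply Lemma~\ref{lem:greedy} with
$c=4d+5$. With Lemma~\ref{lem:nuoriented}, this gives
\[
\tww(G)\le(16d+22)(16d+21)(d+2)2^{d+1}\le(d+2)^3 2^{d+9}.
\]
The ordering is read off the given sequence, and the rest of the algorithm is
that of Lemma~\ref{lem:greedy}.
\end{proof}

\section{Tight estimate for mixed number $t$}\label{sec:mixed}

Lemma~\ref{lem:greedy} and Proposition~\ref{pro:rows} lead to the same question:
how many distinct rows can a matrix with $2^{O(t)}$ columns have if it excludes a
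mixed minor, or a grid minor, of order~$t$? In both cases the answer is
$2^{\Theta(t\log t)}$. We first prove the upper bound.

\begin{theorem}\label{thm:upper}
For $t\ge2$, a graph with a $t$-mixed-free adjacency matrix has twin-width at most
$2^{O(t\log t)}$. A contraction sequence within this bound can be computed from
the matrix in polynomial time.
\end{theorem}

\subsection{Counting distinct rows}

We show that every large set of breaks meets all members of some family of $2t$
disjoint intervals which has a short description. The pigeonhole principle then
produces a mixed minor. This is similar in spirit to the stabbing of interval
chains in~\cite{AKNSS}.

\begin{lemma}\label{lem:tree}
Let $q\ge1$ be an integer, and let $S\subseteq\bits^h$ satisfy $|S|\ge q2^{h/2}$.
Then there is a word tree with exactly $q$ leaves and at most $8q+h+1$ nodes, all
of which are prefixes of words of~$S$.
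\end{lemma}

\begin{proof}
Let $n_j$ be the number of prefixes of length $j$ of the words of $S$, and choose
$b$ maximizing $n_b2^{-b/2}$. Then $n_b\ge n_h2^{-h/2}\ge q$ and
\[
\sum\nolimits_{j\le b}n_j\le n_b\sum\nolimits_{i\ge0}2^{-i/2}<4n_b .
\]
From the prefixes of length $b$, form $g=\lfloor n_b/q\rfloor\ge n_b/(2q)$ disjoint
groups of $q$ consecutive ones. Let $T_1,\dots,T_g$ be the word trees generated by
the groups, in their order. A node of $T_i$ which also belongs to an earlier tree
is a prefix of the first leaf of~$T_i$. Hence $\sum_i|T_i|\le4n_b+g(h+1)$, and the
smallest of these trees has at most $8q+h+1$ nodes.
\end{proof}

\begin{lemma}\label{lem:numixed}
For $t,m\ge2$, a $t$-mixed-free matrix with at most $m$ columns has at most
$(t\log m)^{O(t)}m^8$ distinct rows.
\end{lemma}

\begin{proof}
We may assume that all rows are distinct. Let $f(h)$ be the largest size of a row
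interval with at most $2^h$ breaks. We begin with two observations.

First, there are no $t$ disjoint row intervals and nonempty sets of columns
$Q_1<\dots<Q_{2t}$ such that every $Q_i$ contains a break of each of the row
intervals. Indeed, the column intervals $[\min Q_i,\max Q_i+1]$ for odd $i$ would
be disjoint and would give a $t$-mixed minor.

Second, given a threshold $\theta\ge1$, we can cut a row interval $I$ from the top
into minimal intervals with at least $\theta$ breaks, called \emph{pieces}, and a
remainder with fewer than $\theta$ breaks. A piece without its last row also has
fewer than $\theta$ breaks. So, if there are fewer than $P$ pieces, and every
interval with fewer than $\theta$ breaks has at most $F$ rows, then
$|I|\le P(F+1)\le2PF$.

Let $b=\lceil\log 2t\rceil$, and let $I$ have at most $2^h$ breaks. If $h\le4b+1$,
then $|C(I)|\le512t^4$. Take $\theta=2t$ and select $2t$ breaks of each piece. By
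the first observation, each selection occurs fewer than $t$ times. Using
Lemma~\ref{lem:breaks}\,c), we get
\[
f(h)\le 2t\,(512t^4)^{2t}\,2^{2t}=t^{O(t)}.
\]

If $h\ge4b+2$, put $h'=\lceil h/2\rceil+b\le3h/4$ and take
$\theta=2^{h'}\ge2t\,2^{h/2}$. Label the elements of $C(I)$ in increasing order by
words of length~$h$. Lemma~\ref{lem:tree}, applied to the breaks of a piece, gives
a word tree with $2t$ leaves and at most $16t+h+1$ nodes. Its leaves define sets
$Q_1<\dots<Q_{2t}$, each consisting of the elements of $C(I)$ whose labels extend
that leaf. Each $Q_i$ contains a break of the piece. Hence every tree occurs for
fewer than $t$ pieces, and
\[
f(h)\le2t\cdot4^{16t+h+1}f(h').
\]

Starting from $h=\lceil\log m\rceil$, we reach the first case after $O(\log h)$
applications of this inequality. The arguments of $f$ in these applications sum
to at most $4h$. The number of rows is therefore at most
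$h^{O(t)}\,4^{4h}\,t^{O(t)}=(t\log m)^{O(t)}m^8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $M$ be the given matrix. For a division $\cD$, consider the
$|\cD|\times|\cD|$ matrix with entry $1$ at $(I,J)$ exactly when $J$ meets $C(I)$.
It is $2t$-grid-free, since merging the intervals of a $2t$-grid minor in
consecutive pairs would give a $t$-mixed minor of~$M$. By Theorem~\ref{thm:MT},
the potential of $\cD$ is at most $c|\cD|$ for $c=2^{2\gamma t}$.
Lemma~\ref{lem:numixed} gives $\nu_M(4c+1)\le2^{O(t\log t)}$, and
Lemma~\ref{lem:greedy} completes the proof.
\end{proof}

\subsection{A matching construction}

\begin{theorem}\label{thm:lower}
For every sufficiently large $t$ there is a graph of twin-width
$2^{\Omega(t\log t)}$ with a $t$-grid-free, and hence $t$-mixed-free, adjacency
matrix.
\end{theorem}

We build a matrix for Proposition~\ref{pro:rows} in $\Theta(\log t)$ stages. Each
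stage multiplies the number of rows by $2^{\Theta(t)}$, while the length of the
words indexing the columns grows only by a constant factor. The difficulty is
that each stage could add $\Theta(t)$ row intervals to a grid minor. We arrange
that the contributions of the stages decrease geometrically instead.

Let $L$ be a sufficiently large power of two, and put
\[
K=7000L,\qquad k=21K,\qquad s=\lfloor(\log L)/20\rfloor,\qquad
h_0=\lceil\log k\rceil .
\]
A \emph{key} is a word of $\bits^L$ whose second half consists of zeros, so there
are $2^{L/2}$ keys. For $1\le a\le s$, divide $[L]$ into $L/2^a$ intervals of
length $2^a$, the \emph{$a$-windows}.

For every stage $j\in[s]$ and every key $\rho$, we define a map
$E_j^\rho\colon\bits^{h_{j-1}}\to\bits^{h_j}$. It inserts bits into its argument,
at positions which depend neither on $\rho$ nor on the argument. Consequently,
for $i\le j$, a word of length $h_j$ has $h_i$ positions inherited from words of
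length~$h_i$. We call them its \emph{$i$-positions}.

\begin{definition}[encoding]\label{df:encoding}
The data of stage $j$ are:
\begin{itemize}
\item for each $0\le i<j$ and each word $u$ of length less than $h_i$, a list
$W_{j,i}(u)$ of $10^4\cdot2^a$ many $a$-windows, where $a=j-i$ and repetitions are
allowed;
\item for each word $v$ of even length less than $h_j$, a function $F_{j,v}$ from
keys to $\bits$.
\end{itemize}
The word $E_j^\rho(y)$ is computed in two steps.
\begin{enumerate}[(1)]
\item For each $i<j$ and each $i$-position of $y$, let $u$ be the word on the
preceding $i$-positions. Immediately before this position, insert the
restrictions of $\rho$ to the windows of $W_{j,i}(u)$. Insertions at the same
place are ordered by~$i$.
\item Copy the resulting word to the output from left to right. Before each of
its bits, write the \emph{test bit} $F_{j,v}(\rho)$, where $v$ is the output
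written so far.
\end{enumerate}
A key $\rho$ \emph{fits} a word at stage $j$ if that word is a prefix of
$E_j^\rho(y)$ for some~$y$.
\end{definition}

The lengths satisfy $h_j=2h_{j-1}+2\cdot10^4\sum_{a=1}^j4^ah_{j-a}$. Induction
gives $h_j\le10^{5j}h_0$, and hence
\begin{equation}\label{eq:length}
h_s\le2^{17s}h_0\le L^{0.85}h_0\le L .
\end{equation}

For $i\le j$ and a sequence of keys $z=(\rho_j,\dots,\rho_{i+1})$, let
$E^z=E_j^{\rho_j}\circ\dots\circ E_{i+1}^{\rho_{i+1}}$. Every inserted bit depends
only on the keys and on the bits before it. This has two consequences. First,
$E^z$ is strictly increasing. Second, if $u$ is a proper prefix of
$y\in\bits^{h_i}$, then the part of $E^z(y)$ before its $(|u|+1)$-th $i$-position
depends only on $u$ and~$z$. We denote this part by~$u^z$. For $i=j$ we have
$u^z=u$.

The data will be chosen at random. The test bits take over the role of the
randomly deleted dyadic rectangles in Fox's construction~\cite{Fox}.

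\begin{lemma}\label{lem:data}
The data can be chosen so that the following hold for all $0\le i<j\le s$, where
$a=j-i$.
\begin{enumerate}[a)]
\item For every word tree $U\subseteq\bits^{<h_i}$ with at least $L$ nodes, fewer
than $L/4^a$ of the $a$-windows are absent from all the lists $W_{j,i}(u)$,
$u\in U$.
\item Let $U$ be as in a), and let $z=(\rho_j,\dots,\rho_{i+1})$ be a sequence of
keys. Let $R\subseteq\bits^{\le L}$ be a word tree with at least $L/2^a$ nodes
which are not prefixes of~$\rho_j$. Then there are $x\in R$ and $u\in U$ such that
no key extending $x$ fits $u^z$ at stage~$j$.
\item Let $U\subseteq\bits^{<h_j}$ and $R\subseteq\bits^{\le L}$ be word trees with
$|U|\ge7K$ and $|R|\ge K$. Then there are $x\in R$ and $u\in U$ such that no key
extending $x$ fits $u$ at stage~$j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose the data of stage $j$ with all earlier stages fixed. By passing to
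subtrees, we may assume $|U|=L$ in a) and b), and $|R|=K$ in c).

\smallskip
a) Choose all entries of the lists uniformly and independently. A fixed set of at
least $L/4^a$ windows is avoided by all lists of a fixed tree $U$ with probability
at most $(1-2^{-a})^{10^4 2^aL}\le e^{-10^4L}$. There are at most $4^L2^L$ choices
of the tree and the set. So suitable lists exist for each $i$, and we fix them.

\smallskip
We now choose the functions $F_{j,v}$, independently for different~$v$. For a
fixed $v$, give each word of $\bits^{\le L}$ a \emph{$0$-mark} with probability
$w=1/(1000L)$ and a \emph{$1$-mark} with probability $w$, all independently. Say
that a word $x$ \emph{forces} $b\in\bits$ at $v$ if $x$ has a $b$-mark and no
prefix of $x$ has a $(1-b)$-mark. Put $F_{j,v}(\rho)=1$ if some prefix of $\rho$
forces $1$, and $F_{j,v}(\rho)=0$ otherwise. Two prefixes of one key cannot force
different values. Hence, if $x$ forces $b$, then $F_{j,v}(\rho)=b$ for all keys
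$\rho$ extending~$x$.

For any set $X\subseteq\bits^{\le L}$ and any $b\in\bits$,
\begin{equation}\label{eq:force}
\Pr[\text{some $x\in X$ forces $b$ at $v$}]\ge0.998\,\bigl(1-e^{-w|X|}\bigr).
\end{equation}
To see this, expose the $b$-marks and select a marked word of $X$, if there is
one. One of its prefixes has a $(1-b)$-mark with probability at most
$(L+1)w\le0.002$.

\smallskip
b) Fix $U$, $z$ and $R$. We may assume that the set $X$ of nodes of $R$ which are
not prefixes of $\rho_j$ has exactly $L/2^a$ elements, so $|R|\le2L$. Call $v$
\emph{separating} if, among the marks for $v$, some $x\in X$ forces $1$ and no
prefix of $\rho_j$ has a $1$-mark. These two events depend on different marks.
By~\eqref{eq:force}, a fixed $v$ is separating with probability at least
\[
0.998^2\bigl(1-e^{-2^{-a}/1000}\bigr)\ge2^{-a}/2000 .
\]

For $u\in U$, the word $u^z$ contains the $10^4\cdot4^a$ bits inserted for the
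list $W_{j,i}(u)$, each preceded by a test bit. Consider the prefixes $v$ of $u^z$
which end just before these test bits. If such a $v$ is separating, then the next
bit of $u^z$ is $F_{j,v}(\rho_j)=0$, whereas $F_{j,v}$ equals $1$ on all keys
extending some $x\in X$. In this case b) holds for $U,z,R$.

The $i$-positions of each such $v$ spell $u$. So, over all $u\in U$, we get
$10^4\cdot4^aL$ distinct words~$v$. These words are random, but their lengths are
fixed, and each of them is determined by the functions $F_{j,v'}$ with
$|v'|<|v|$. Exposing the marks in the order of increasing $|v|$, we see that none
of them is separating with probability at most
\[
\bigl(1-2^{-a}/2000\bigr)^{10^4 4^aL}\le e^{-5\cdot2^aL}\le e^{-10aL}.
\]
There are at most $4^L\cdot2^{aL/2}\cdot4^{2L}\le e^{5aL}$ choices of $U,z,R$.
Thus b) fails for some $i$ with probability at most
$\sum_{a\ge1}e^{-5aL}<1/2$.

\smallskip
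c) Call $v$ \emph{conflicting} for $R$ if some $x_0\in R$ forces $0$ at $v$ and
some $x_1\in R$ forces $1$ at~$v$. By~\eqref{eq:force}, a fixed $v$ fails to be
conflicting with probability at most $2(0.002+e^{-7})<0.006$.

Let $U^\circ$ be the set of nodes of $U$ which have even length and have a child
in~$U$. If $v\in U^\circ$ is conflicting and $vb\in U$, then no key extending
$x_{1-b}$ fits $vb$, as desired. Every node of $U$ except the root is a child or a
grandchild of a node of~$U^\circ$. Hence $|U|\le1+6|U^\circ|$ and
$|U^\circ|\ge K$. Reading bits in pairs, we may view $U^\circ$ as a word tree over
four letters. So, if c) fails, there is such a tree with $K$ nodes, none of them
conflicting for~$R$. The probability that this happens for some tree and some $R$
is at most $16^K\cdot4^K\cdot0.006^K<1/2$.

Therefore b) and c) hold together with positive probability.
\end{proof}

Fix data as in Lemma~\ref{lem:data}, and define a matrix $A$ as follows. Its rows
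are indexed by the sequences of keys $z=(\rho_s,\dots,\rho_1)$ and its columns by
$\bits^{h_s}$, both in lexicographic order. The row $z$ has entries $1$ exactly in
the columns $E^z(y)$ for $y\in\bits^{h_0}$. We call $\rho_j$ the \emph{$j$-key} of
this row.

\begin{lemma}\label{lem:gridfree}
The matrix $A$ is $k$-grid-free.
\end{lemma}

\begin{proof}
Suppose that $A$ has a $k$-grid minor. We call its row intervals \emph{blocks},
and denote its column intervals by $J_1<\dots<J_k$. Let $i\in\{0,\dots,s\}$ be
least such that the rows of some block $I^*$ have a common $j$-key for every
$j>i$. Denote these keys by $\rho_s,\dots,\rho_{i+1}$, and put
$z_j=(\rho_j,\dots,\rho_{i+1})$ for $i\le j\le s$.

\smallskip
\emph{The columns.}
Since $I^*$ has an entry $1$ in every $J_b$, there are words $y_1<\dots<y_k$ in
$\bits^{h_i}$ with $E^{z_s}(y_b)\in J_b$. For $b\in[7K]$, let $u_b$ be the longest
common prefix of $y_{3b-2}$ and~$y_{3b}$. Then $y_{3b-2}$ starts with $u_b0$ and
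$y_{3b}$ starts with $u_b1$. As the sequence of the $y$'s is increasing, the words
$u_b$ are distinct. Their prefixes form a word tree $U\subseteq\bits^{<h_i}$ with
at least $7K$ nodes.

All columns of $J_{3b-1}$ lie between $E^{z_s}(y_{3b-2})$ and $E^{z_s}(y_{3b})$, so
they start with~$u_b^{z_s}$. Thus, for each $u\in U$, every block has an entry $1$
in a column starting with~$u^{z_s}$. Restricting this column to its $j$-positions,
we obtain for every $j$ with $\max(i,1)\le j\le s$:
\begin{itemize}
\item[$(*)$] for each $u\in U$, every block has a row whose $j$-key fits $u^{z_j}$
at stage~$j$.
\end{itemize}

\emph{The rows.}
For $i\le j\le s$, let $\cB_j$ be the set of blocks all of whose rows start with
$\rho_s,\dots,\rho_{j+1}$. Then $\cB_i\subseteq\dots\subseteq\cB_s$ and
$|\cB_s|=k$. For $j\ge1$ and $I\in\cB_j$, let $x_j(I)$ be the longest common prefix
of the $j$-keys of the rows of~$I$.

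A word $x$ of length less than $L$ equals $x_j(I)$ for at most one $I\in\cB_j$.
Indeed, such a block contains the last row which starts with
$\rho_s,\dots,\rho_{j+1}$ and whose $j$-key starts with~$x0$. Let $R_j$ be the word
tree of all prefixes of the words $x_j(I)$, $I\in\cB_j$. By $(*)$, we have:
\begin{itemize}
\item[$(**)$] for all $x\in R_j$ and $u\in U$, some key extending $x$ fits
$u^{z_j}$ at stage~$j$.
\end{itemize}

We first show that $|\cB_i|<K$. If $i=0$, then $|\cB_i|=1$. Otherwise, the choice
of $i$ implies that all words $x_i(I)$, $I\in\cB_i$, are shorter than~$L$. Hence
$|\cB_i|\le|R_i|$, and $|R_i|<K$ by $(**)$ and Lemma~\ref{lem:data}\,c) for
stage~$i$.

Now let $j>i$ and $a=j-i$. We claim that
\begin{equation}\label{eq:decay}
|\cB_j\setminus\cB_{j-1}|\le4L/2^a .
\end{equation}
By $(**)$ and Lemma~\ref{lem:data}\,b), fewer than $L/2^a$ nodes of $R_j$ are not
prefixes of~$\rho_j$. Any other key differs from $\rho_j$ in the first half, so
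more than $L/2$ of its prefixes are not prefixes of~$\rho_j$. Therefore $R_j$
contains no key other than~$\rho_j$. It follows that the words $x_j(I)$ for
$I\in\cB_j\setminus\cB_{j-1}$ are shorter than $L$, and hence distinct. Fewer than
$L/2^a$ of them are not prefixes of~$\rho_j$.

Assign each remaining block $I\in\cB_j\setminus\cB_{j-1}$ to the $a$-window
containing $|x_j(I)|+1$. Every window receives at most $2^a$ blocks. By
Lemma~\ref{lem:data}\,a), the windows absent from all the lists $W_{j,i}(u)$,
$u\in U$, receive at most $L/2^a$ blocks in total.

Consider a window $Q$ which occurs in $W_{j,i}(u)$ for some $u\in U$. Let $H$ be
the interval of rows which start with $\rho_s,\dots,\rho_{j+1}$ and whose $j$-key
agrees with $\rho_j$ up to the end of~$Q$. Let $I$ be a block assigned to~$Q$. All
its $j$-keys agree with $\rho_j$ before~$Q$. By $(*)$, one of them fits $u^{z_j}$,
and by step (1) of Definition~\ref{df:encoding} this key agrees with $\rho_j$ on
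$Q$ as well. So $I$ meets~$H$. On the other hand $I\not\subseteq H$, because
$|x_j(I)|<\max Q$. At most two disjoint intervals can meet $H$ without being
contained in it. Hence such windows receive at most $2L/2^a$ blocks in total,
which proves~\eqref{eq:decay}.

Summing over $j$, we get $k=|\cB_s|<K+4L$, contrary to $k=21K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take the largest power of two $L$ for which $2k\le t$, so that $L=\Theta(t)$. Every
row of $A$ has $2^{h_0}\ge k$ entries~$1$. Thus $k$ equal rows would give a
$k$-grid minor, and Lemma~\ref{lem:gridfree} implies that $A$ has at least
$2^{sL/2}/k$ distinct rows. By~\eqref{eq:length}, it has at most $2^L$ columns.
Proposition~\ref{pro:rows} now gives a graph with a $t$-grid-free adjacency matrix
and with twin-width at least
\[
2^{sL/8-O(L)}=2^{\Omega(t\log t)}. \qedhere
\]
\end{proof}

\section{Conclusions}

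The largest twin-width of a graph of oriented twin-width at most $d$ is
$2^{(1+o(1))d}$. For graphs of mixed number at most $t$, and also for graphs of
grid number at most $t$, it is $2^{\Theta(t\log t)}$. In particular, any argument
which bounds the twin-width of a graph class by excluding a mixed minor from its
adjacency matrices now yields $2^{O(t\log t)}$ in place of a double exponential.

We have not tried to optimize the constants, and those in the exponents of
Theorems~\ref{thm:upper} and~\ref{thm:lower} are far apart. For oriented
twin-width, it remains to decide whether the polynomial factor in
Theorem~\ref{thm:oriented} is needed, that is, whether
$\tww(G)=O(2^{\otww(G)})$ holds for all graphs.

\begin{thebibliography}{99}

\bibitem{AKNSS}
N.~Alon, H.~Kaplan, G.~Nivasch, M.~Sharir and S.~Smorodinsky.
Weak $\varepsilon$-nets and interval chains.
\emph{J. ACM} 55(6), 2008.

\bibitem{BH}
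J.~Balab\'an and P.~Hlin\v en\'y.
Twin-width is linear in the poset width.
In \emph{IPEC 2021}.

\bibitem{BD}
\'E.~Bonnet and H.~D\'epr\'es.
Twin-width can be exponential in treewidth.
\emph{J. Combin. Theory Ser. B} 161, 2023.

\bibitem{BFLP}
\'E.~Bonnet, F.~Foucaud, T.~Lehtil\"a and A.~Parreau.
Neighbourhood complexity of graphs of bounded twin-width.
\emph{European J. Combin.} 115, 2024.

\bibitem{tww6}
\'E.~Bonnet, E.~J. Kim, A.~Reinald and S.~Thomass\'e.
Twin-width VI: the lens of contraction sequences.
In \emph{SODA 2022}.

\bibitem{tww1}
\'E.~Bonnet, E.~J. Kim, S.~Thomass\'e and R.~Watrigant.
Twin-width I: tractable FO model checking.
\emph{J. ACM} 69(1), 2022.

\bibitem{CK}
J.~Cibulka and J.~Kyn\v cl.
Better upper bounds on the F\"uredi--Hajnal limits of permutations.
In \emph{SODA 2017}.

\bibitem{Fox}
J.~Fox.
Stanley--Wilf limits are typically exponential.
arXiv:1310.8378, 2013.

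\bibitem{GM}
S.~Guillemot and D.~Marx.
Finding small patterns in permutations in linear time.
In \emph{SODA 2014}.

\bibitem{KLO}
L.~Kozma, J.~Lee and M.~Opler.
Fast and simple multiplication of bounded twin-width matrices.
arXiv:2602.20023, 2026.

\bibitem{MT}
A.~Marcus and G.~Tardos.
Excluded permutation matrices and the Stanley--Wilf conjecture.
\emph{J. Combin. Theory Ser. A} 107(1), 2004.

\end{thebibliography}

\end{document}
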